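\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ep}{\varepsilon}
\newcommand{\faf}{{\mathfrak a}_f}
\newcommand{\fbf}{{\mathfrak b}_f}

\begin{document}

\title{A short proof of the oscillation theorem for fake mu's}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A fake~$\mu$ is a multiplicative function whose value at $p^j$ lies in $\{-1,0,1\}$ and depends only on~$j$. Martin and Yip proved that the error term in the summatory function of every nontrivial fake~$\mu$ is $\Omega_\pm(x^{1/2\ell})$, where $\ell$ is its critical index, and that in some cases a power of $\log x$ can be gained. We give a short proof of their theorem, including the logarithmic gain. Their average of Euler factors over zeros of $\zeta(s)$ is replaced by a count: in a suitable strip, the numerator of the Dirichlet series has $O(T)$ zeros up to height~$T$, while the denominator has $\gg T\log T$.
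\end{abstract}

\maketitle

\section{Introduction}

The sums $M(x)=\sum_{n\le x}\mu(n)$ and $L(x)=\sum_{n\le x}\lambda(n)$ of the M\"obius and Liouville functions are among the oldest objects of comparative prime number theory. Haselgrove~\cite{H58} answered a question of P\'olya by showing that $L(x)$ is not eventually of one sign, and Odlyzko and te Riele~\cite{OtR85} refuted Mertens's conjectured bound $|M(x)|\le\sqrt x$. In both cases the oscillations come from poles of the Dirichlet series at zeros of $\zeta(s)$.

Martin, Mossinghoff, and Trudgian~\cite{MMT23} placed $\mu$ and $\lambda$ in a larger family. A \emph{fake~$\mu$} is a multiplicative function $f$ with $f(p^j)=\ep_j\in\{-1,0,1\}$ for all primes $p$ and all $j\ge1$. They studied bias and oscillation at the scale~$\sqrt x$; Saraeb~\cite{S25} has since studied bias for complex~$\ep_j$. An unconditional oscillation theorem for all nontrivial fake~$\mu$'s was proved by Martin and Yip~\cite{MY}. The purpose of this paper is to give a simpler proof of that theorem.

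\subsection{Earlier examples}

The behavior of $f$ is governed by the power series
\[
C(z)=1+\sum_{j\ge1}\ep_jz^j\qquad(|z|<1),
\]
since $D_f(s)=\sum_{n\ge1}f(n)n^{-s}$ equals $\prod_pC(p^{-s})$ for $\Re s>1$.

\begin{ex}\label{ex:classical}
Three classical cases display three different scales of oscillation.
\begin{itemize}
\item For $\lambda$ we have $C(z)=1/(1+z)$ and $D_f(s)=\zeta(2s)/\zeta(s)$. Here $L(x)-\sqrt x/\zeta(\frac12)=\Omega_\pm(x^{1/2})$; see Tanaka~\cite{T80}.
\item For the $k$-free numbers we have $C(z)=(1-z^k)/(1-z)$ and $D_f(s)=\zeta(s)/\zeta(ks)$. The error term in their counting function is $\Omega_\pm(x^{1/2k})$, a result going back to Evelyn and Linfoot~\cite{EL31}.
\item For the squarefull numbers we have $C(z)=1+z^2/(1-z)$ and $D_f(s)=\zeta(2s)\zeta(3s)/\zeta(6s)$. Work of Bateman and Grosswald~\cite{BG58} gives $\Omega_\pm(x^{1/12})$.
\end{itemize}
\end{ex}

In general $D_f(s)$ is not a finite product of zeta functions. However, there is a unique sequence of integers $a_1,a_2,\dots$ such that for every $n\ge1$,
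\begin{equation}\label{eq:factor}
D_f(s)=U_n(s)\prod_{j=1}^n\zeta(js)^{a_j},
\qquad
U_n(s)=\prod_p\biggl(1+\sum_{j>n}\frac{\eta_{n,j}}{p^{js}}\biggr)
\end{equation}
for some constants $\eta_{n,j}$. These \emph{zeta-factorizations} continue $D_f(s)$ meromorphically to $\Re s>0$. We prove these facts in Section~\ref{sec:factor}.

\subsection{Main results}

We use the terminology of~\cite{MY}.

\begin{defn}
A fake~$\mu$ is \emph{trivial} if $C(z)=1$ or $C(z)=1/(1-z^k)$ for some $k\ge1$, that is, if it is the indicator function of $\{1\}$ or of the $k$th powers. Let $\cF$ denote the set of nontrivial fake~$\mu$'s. The \emph{critical index} of $f\in\cF$ is the least $\ell$ with $a_\ell<0$; it exists by Lemma~\ref{lem:exponents}. We put
\[
F_f(x)=\sum_{n\le x}f(n),\qquad
G_f(x)=\sum_{j=1}^{2\ell}\Res\biggl(D_f(s)\frac{x^s}s,\frac1j\biggr),\qquad
E_f(x)=F_f(x)-G_f(x).
\]
\end{defn}

The following statement contains the main theorem of Martin and Yip \cite[Theorem~1.7]{MY} together with its strongest form \cite[Theorem~3.5]{MY}.

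\begin{thm}\label{thm:main}
If $f\in\cF$ has critical index $\ell$, then
\[
E_f(x)=\Omega_\pm\bigl(x^{1/2\ell}(\log x)^{|a_\ell|-1}\bigr).
\]
In particular, $E_f(x)=\Omega_\pm(x^{1/2\ell})$.
\end{thm}

Their explicit versions \cite[Theorems~1.10, 1.14, and~3.10]{MY} follow quickly. To state them, let $c_1<\dots<c_M$ be the indices $j<\ell$ with $a_j>0$ (there may be none). For $1\le j\le\ell$, let $n_j$ be the number of ways to write $j$ as a nonnegative integer combination of those $c_i$ that are less than~$j$. Finally, set $\faf(j)=j\Res(D_f(s),\frac1j)$ and $\fbf(j)=j^2\Res((s-\frac1j)D_f(s),\frac1j)$.

\begin{thm}\label{thm:types}
Let $f\in\cF$ have critical index $\ell$.
\begin{enumerate}
\item[(a)] We have $a_j=\ep_j-n_j$ for $j\le\ell$, and $E_f(x)=\Omega_\pm(x^{1/2\ell}(\log x)^{n_\ell-\ep_\ell-1})$. Only the indices $c_1,\dots,c_M$ and $\ell+1,\dots,2\ell$ can contribute to $G_f(x)$.
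\item[(b)] If the first nonzero term of $(\ep_j)$ is $\ep_k=-1$, then $\ell=k$ and $E_f(x)=\Omega_\pm(x^{1/2k})$. Moreover, $a_j=\ep_j$ for $j\le2k$.
\item[(c)] If $\ep_1=\dots=\ep_{k-1}=1\ne\ep_k$ with $k\ge2$, then $\ell=k$ and $E_f(x)=\Omega_\pm(x^{1/2k}(\log x)^{|\ep_k|})$. Moreover, $a_1=1$, $a_j=\ep_j-\ep_{j-1}$ for $1<j<2k$, and $a_{2k}=\ep_{2k}-\ep_{2k-1}+\ep_k$.
\end{enumerate}
In cases \textup{(b)} and \textup{(c)},
\begin{equation}\label{eq:G}
G_f(x)=\sum_{\substack{j\le2k\\a_j\ge1}}\faf(j)x^{1/j}
+\sum_{\substack{j\le2k\\a_j=2}}\fbf(j)x^{1/j}\Bigl(\frac{\log x}j-1\Bigr).
\end{equation}
\end{thm}

\begin{rem}
The difficulty in Theorem~\ref{thm:main} is that the other factors in~\eqref{eq:factor} could cancel the poles of $\zeta(\ell s)^{a_\ell}$. Martin and Yip look for a zero $\rho$ of $\zeta(s)$ such that none of these factors vanishes at $\rho/\ell$ \cite[Proposition~3.4]{MY}. They truncate the Euler factors of the small primes, multiply the values at $\rho/\ell$ and $(1-\rho)/\ell$, and average over $\rho$ by means of Landau's formula for $\sum x^\rho$.

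We ask only for a point where the numerator vanishes to \emph{lower order} than $\zeta(\ell s)$. Such a point is found by comparing numbers of zeros, and it still yields the full power of $\log x$. The truncation, the averaging, and Landau's formula are therefore not needed, and no new tool replaces them. Moreover, treating $C(z)$ as an analytic function removes the coefficient estimates of \cite[Lemmas~2.1 and~2.2]{MY}, and a one-line recursion replaces the case analysis behind \cite[Theorem~2.6]{MY}.
\end{rem}

\begin{rem}
Several ingredients are borrowed. The factorization method goes back to Estermann~\cite{E28} and Dahlquist~\cite{D52}. The observation that finitely many Euler factors have only $O(T)$ zeros, by periodicity, is known from work on natural boundaries; see Bhowmik and Schlage-Puchta~\cite{BSP}. The use of the Bohr--Landau theorem to control the factors $\zeta(js)$ with $j\ne\ell$ is taken from~\cite{MY}. The passage from a pole to an oscillation is Landau's classical method (see \cite{G67} and \cite[Section~15.1]{MV07}), which is also used in~\cite{MY}. No result of~\cite{MY} is assumed below.
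\end{rem}

\subsection*{Notation}
The letter $p$ denotes a prime, $s=\sigma+it$ is a complex variable, and $\rho=\beta+i\gamma$ is a nontrivial zero of $\zeta(s)$. Zeros are always counted with multiplicity. We write $[z^n]P$ for the coefficient of $z^n$ in $P(z)$, and $1/2\ell$ for $1/(2\ell)$. The statement $g=\Omega_\pm(h)$ means that $\liminf g/h<0<\limsup g/h$ as $x\to\infty$. Implied constants may depend on~$f$.

\subsection*{Outline of the paper}
Section~\ref{sec:factor} constructs the factorization~\eqref{eq:factor} and counts the zeros of $U_n(s)$. Section~\ref{sec:osc} finds a suitable pole of $D_f(s)$, proves Theorem~\ref{thm:main}, and deduces Theorem~\ref{thm:types}.

\section{Zeta-factorizations and their zeros}\label{sec:factor}

Put $P_n(z)=\prod_{j\le n}(1-z^j)^{-a_j}$, with $P_0=1$. In terms of Euler factors, equation~\eqref{eq:factor} says that
\begin{equation}\label{eq:cong}
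C(z)\equiv P_n(z)\pmod{z^{n+1}}.
\end{equation}

\begin{lem}\label{lem:exponents}
Exactly one sequence of integers $(a_j)$ satisfies~\eqref{eq:cong} for all $n$, namely the one given by
\begin{equation}\label{eq:rec}
a_n=\ep_n-[z^n]P_{n-1}.
\end{equation}
If $f\in\cF$, then some $a_j$ is negative.
\end{lem}

\begin{proof}
Multiplying $P_{n-1}$ by $(1-z^n)^{-a}$ adds $a$ to the coefficient of $z^n$ and changes no earlier coefficient. The first assertion follows by induction.

Suppose that every $a_j\ge0$. Then every factor $(1-z^j)^{-a_j}$ has nonnegative coefficients, so $a_n\le\ep_n\le1$ by~\eqref{eq:rec}. If $a_i=a_j=1$ with $i<j$, then
\[
\ep_{ij}=[z^{ij}]P_{ij}\ge[z^{ij}]\frac1{(1-z^i)(1-z^j)}\ge2,
\]
which is impossible. Hence $C(z)$ is $1$ or $1/(1-z^k)$ for some $k$, and $f$ is trivial.
\end{proof}

\begin{lem}\label{lem:U}
Let $n\ge1$ and $V=C/P_n$. The product $U_n(s)=\prod_pV(p^{-s})$ is analytic for $\sigma>\frac1{n+1}$ and satisfies~\eqref{eq:factor} for $\sigma>1$. For $T\ge1$, it has $O_n(T)$ zeros with $\sigma\ge\frac1n$ and $0<t\le T$.
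\end{lem}

\begin{proof}
The function $V(z)=C(z)\prod_{j\le n}(1-z^j)^{a_j}$ is analytic for $|z|<1$. By~\eqref{eq:cong}, it equals $1+O(|z|^{n+1})$ on each smaller closed disc. Thus, for fixed $\sigma_0>\frac1{n+1}$,
\begin{equation}\label{eq:V}
V(p^{-s})=1+O_{n,\sigma_0}\bigl(p^{-(n+1)\sigma_0}\bigr)\qquad(\sigma\ge\sigma_0).
\end{equation}
The product therefore converges absolutely and uniformly for $\sigma\ge\sigma_0$. Hence it is analytic, and its zeros are those of its factors. Multiplying the identities $C(p^{-s})=V(p^{-s})P_n(p^{-s})$ over all $p$ gives~\eqref{eq:factor}.

By~\eqref{eq:V}, only finitely many factors have a zero with $\sigma\ge\frac1n$. Since $V(0)=1$, the function $V$ has finitely many zeros $w$ in the disc $|z|\le2^{-1/n}$. For each $p$ and $w$, the solutions of $p^{-s}=w$ are simple and are spaced $2\pi/\log p$ apart on a vertical line. This gives $O_n(T)$ zeros in total.
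\end{proof}

\section{Oscillations of $E_f(x)$}\label{sec:osc}

Throughout this section $f\in\cF$ has critical index $\ell$, and
\[
\theta=\frac1{2\ell},\qquad m=|a_\ell|\ge1.
\]

\subsection{An example and the classical tools}

One example shows the whole strategy.

\begin{ex}
For Apostol's M\"obius function of order two~\cite{A70}, we have $C(z)=1+z-z^2$. The recursion~\eqref{eq:rec} gives
\[
D_f(s)=\frac{\zeta(s)\zeta(3s)U_4(s)}{\zeta(2s)^2\zeta(4s)},
\]
so $\ell=m=2$. Consider the strip $\frac14\le\sigma\le\frac13$. The zeros of $U_4(s)$ there form a single vertical progression, given by $5^{-s}=(1-\sqrt5)/2$. The factors $\zeta(s)$ and $\zeta(3s)$ are evaluated away from the critical line, where zeros are rare. The numerator therefore has too few zeros in the strip to cancel those of $\zeta(2s)$.
\end{ex}

Recall that $\zeta(s)$ has no positive real zeros and that its nontrivial zeros are symmetric about the critical line. Beyond these facts we use three classical theorems, all of which are also used in~\cite{MY}.
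\begin{enumerate}
\item[(I)] (Riemann--von Mangoldt; \cite[Theorem~9.4]{T86}.) The number $N(T)$ of zeros with $0<\gamma\le T$ satisfies $N(T)\sim\frac T{2\pi}\log T$.
\item[(II)] (Bohr--Landau; \cite[Theorem~9.15(A)]{T86} and symmetry.) For fixed $\delta>0$, only $O_\delta(T)$ of these zeros have $|\beta-\frac12|\ge\delta$.
\item[(III)] (Landau; \cite[Lemma~15.1]{MV07}.) Let $g$ be bounded and Riemann integrable on each interval $[1,X]$, and nonnegative for all large $x$. If $\int_1^\infty g(x)x^{-s-1}\,dx$ has abscissa of convergence $\sigma_c$, then it is analytic for $\sigma>\sigma_c$. If $\sigma_c$ is finite, the integral has no analytic continuation to the point $s=\sigma_c$.
\end{enumerate}

\subsection{Finding a pole by counting zeros}

\begin{prop}\label{prop:pole}
The function $D_f(s)$ has a nonreal pole $s_0$ of order at least $m$ with $\Re s_0\ge\theta$.
\end{prop}

\begin{proof}
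Take $n=2\ell$ in~\eqref{eq:factor} and write
\[
D_f(s)=\frac{A(s)}{\zeta(\ell s)^mB(s)},\qquad
A(s)=U_{2\ell}(s)\prod_{\substack{j\le2\ell\\a_j>0}}\zeta(js)^{a_j},\qquad
B(s)=\prod_{\substack{j\le2\ell,\ j\ne\ell\\a_j<0}}\zeta(js)^{|a_j|}.
\]
Both $A$ and $B$ are analytic at every point of the rectangle
\[
R_T=\Bigl\{s\colon\frac1{2\ell}\le\sigma\le\frac1{2\ell-1},\ 0<t\le T\Bigr\}.
\]
Put $\delta=1/(4\ell-2)$. For $s\in R_T$ we have
\[
j\sigma\le\frac{\ell-1}{2\ell-1}=\frac12-\delta\quad\text{if }j<\ell,
\qquad
j\sigma\ge\frac{\ell+1}{2\ell}\ge\frac12+\delta\quad\text{if }j>\ell.
\]
Hence $A(s)$ has $O(T)$ zeros in $R_T$, by (II) and Lemma~\ref{lem:U}.

The zeros of $\zeta(\ell s)$ in $R_T$ correspond to the zeros $\rho$ with $\frac12\le\beta\le\frac12+\delta$ and $0<\gamma\le\ell T$. By symmetry and (II), there are at least $\frac12N(\ell T)-O(T)$ of them, which is $\gg T\log T$ by~(I).

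For large $T$, then, $\zeta(\ell s)$ has more zeros in $R_T$ than $A(s)$ does. So at some $s_0\in R_T$, the function $\zeta(\ell s)$ vanishes to an order $v\ge1$ while $A(s)$ vanishes to order at most $v-1$. There $D_f(s)$ has a pole of order at least
\[
mv-(v-1)=m+(m-1)(v-1)\ge m.\qedhere
\]
\end{proof}

\subsection{From the pole to the oscillation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Partial summation gives $\int_1^\infty F_f(x)x^{-s-1}\,dx=D_f(s)/s$ for $\sigma>1$. For real $\alpha$ and integers $r\ge0$, we have
\begin{equation}\label{eq:mellin}
\Res\biggl(\frac{x^s}{(s-\alpha)^{r+1}},\alpha\biggr)=\frac{x^\alpha(\log x)^r}{r!},
\qquad
\int_1^\infty\frac{x^\alpha(\log x)^r}{r!}\,\frac{dx}{x^{s+1}}=\frac1{(s-\alpha)^{r+1}}\quad(\sigma>\alpha).
\end{equation}
It follows that, for $\sigma>1$, the function
\[
H(s)=\int_1^\infty E_f(x)x^{-s-1}\,dx
\]
equals $D_f(s)/s$ minus its principal parts at $1,\frac12,\dots,\frac1{2\ell}$. By~\eqref{eq:factor} with $n=2\ell$, these points are the only possible poles of $D_f(s)$ on $[\theta,\infty)$. Thus $H(s)$ continues meromorphically to $\sigma>\frac1{2\ell+1}$ and is analytic at every point of $[\theta,\infty)$. It has a pole of order at least $m$ at the point $s_0$ of Proposition~\ref{prop:pole}. Note also that $E_f(x)$ is real, because $D_f(s)$ is real on the real axis.

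Suppose that the theorem fails. Then there is a sign $\kappa\in\{-1,1\}$ such that, for every $c>0$, the function
\[
g(x)=\kappa E_f(x)+c\,\frac{x^\theta(\log x)^{m-1}}{(m-1)!}
\]
is nonnegative for $x\ge X$, where $X\ge1$ depends on $c$. By~\eqref{eq:mellin},
\begin{equation}\label{eq:g}
\int_1^\infty g(x)x^{-s-1}\,dx=\kappa H(s)+\frac c{(s-\theta)^m}
\end{equation}
for $\sigma>1$. The right-hand side is analytic at every real $s>\theta$. By (III), the integral therefore converges and is analytic for $\sigma>\theta$, and~\eqref{eq:g} holds there. In particular $H(s)$ has no pole in that half-plane, so $\Re s_0=\theta$.

For $u>0$, apply~\eqref{eq:g} at $s_0+u$ and at $\theta+u$. Since $|g|=g$ on $[X,\infty)$, we obtain
\[
\biggl|\kappa H(s_0+u)+\frac c{(s_0+u-\theta)^m}\biggr|
\le\int_1^\infty\frac{|g(x)|}{x^{\theta+u+1}}\,dx
\le\kappa H(\theta+u)+\frac c{u^m}+2\int_1^X|g(x)|\,dx.
\]
Multiply by $u^m$ and let $u\to0^+$ with $c$ fixed. As $s_0\ne\theta$ and $H(s)$ is analytic at $\theta$, this gives
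\[
\limsup_{u\to0^+}u^m|H(s_0+u)|\le c.
\]
Since $c>0$ is arbitrary, $u^mH(s_0+u)\to0$. This is impossible at a pole of order at least~$m$.
\end{proof}

\begin{rem}
The bound $|\ep_j|\le1$ was used only to ensure convergence and to produce a negative exponent. The same proof gives Theorem~\ref{thm:main} for any integers $\ep_j$ such that $C(z)$ converges for $|z|<1$ and some $a_j$ is negative.
\end{rem}

\subsection{Explicit forms}

It remains only to compute the exponents.

\begin{proof}[Proof of Theorem~\ref{thm:types}]
For $j\le\ell$ the series $P_{j-1}$ has nonnegative coefficients, so $a_j\le1$ by~\eqref{eq:rec}. Hence $P_{j-1}=\prod_{c_i<j}(1-z^{c_i})^{-1}$, and~\eqref{eq:rec} reads $a_j=\ep_j-n_j$. For each $j\le2\ell$, equation~\eqref{eq:factor} shows that any pole of $D_f(s)$ at $\frac1j$ has order at most $a_j$. Together with Theorem~\ref{thm:main}, this proves~(a).

Dividing~\eqref{eq:cong} with $n=2\ell$ by $P_{\ell-1}$ gives
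\begin{equation}\label{eq:upper}
C(z)\prod_{i=1}^M(1-z^{c_i})\equiv\prod_{j=\ell}^{2\ell}(1-z^j)^{-a_j}
\equiv1+\sum_{j=\ell}^{2\ell}a_jz^j+\frac{a_\ell(a_\ell+1)}2z^{2\ell}\pmod{z^{2\ell+1}}.
\end{equation}
In case (b), the recursion~\eqref{eq:rec} gives $a_j=0$ for $j<k$ and $a_k=-1$. Thus $\ell=k$, the left-hand side of~\eqref{eq:upper} is $C(z)$, and $a_k(a_k+1)/2=0$. In case (c), it gives $a_1=1$, $a_j=0$ for $1<j<k$, and $a_k=\ep_k-1=-1-|\ep_k|$. Thus $\ell=k$, the left-hand side of~\eqref{eq:upper} is $(1-z)C(z)$, and $a_k(a_k+1)/2=-\ep_k$. In each case, comparing coefficients yields the stated exponents, and Theorem~\ref{thm:main} yields the stated oscillation.

In both cases $a_j\le2$ for all $j\le2k$. The principal part of $D_f(s)$ at $\frac1j$ is therefore $\faf(j)/(js-1)+\fbf(j)/(js-1)^2$, where $\faf(j)=0$ unless $a_j\ge1$ and $\fbf(j)=0$ unless $a_j=2$. Multiplying by
\[
\frac{x^s}s=jx^{1/j}\biggl(1+\Bigl(\frac{\log x}j-1\Bigr)(js-1)+\cdots\biggr)
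\]
and taking residues gives~\eqref{eq:G}.
\end{proof}

\end{document}
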